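\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\F}{F^s_{p,q}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Necessary and sufficient conditions on the kernels of local means
in Lizorkin-Triebel spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which kernels can be used to characterize $\F(\R)$ by Peetre maximal
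functions of local means. A kernel may be any distribution that agrees with a
Schwartz function outside a ball. For $p<1$ or $q\le1$ we give a necessary and
sufficient condition. Its smoothness part is $\Phi\in B^{d/r-d-s}_{\infty,r}$,
where $r=\min\{p,q\}$. For all other parameters we determine the required
smoothness up to one value of $s$, and for $1<p,q<\infty$ we show that no Besov
condition decides this value. As an application we find the exact range in which
a compactly supported orthonormal wavelet system is an unconditional basis of
$\F(\R)$, $1<p,q<\infty$.
\end{abstract}

\noindent{\bf Key words:} local means, Peetre maximal function, Lusin function,
rough kernels, wavelet bases.

\section{Introduction}
The subject of this paper is the description of the spaces $\F(\R)$ by
convolutions with dilates of a kernel $\Phi$. Ullrich \cite[Thm.~2.6]{Ul} proved
that five quantities of this kind characterize $\F(\R)$ for all parameters. They
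involve continuous and discrete local means, their Peetre maximal functions, and
a Lusin function. His theorem builds on work of Peetre \cite{Pe}, Triebel
\cite{Tr92}, Bui, Paluszy\'nski and Taibleson \cite{BPT}, and Rychkov \cite{Ry}.
It assumes that $\Phi$ is a Schwartz function with vanishing moments whose Fourier
transform has no zeros on an annulus. Recent extensions to Whitney averages
\cite{ABH,Ha} also work with Schwartz kernels.

Sufficient conditions for less regular kernels are known. Put $r=\min\{p,q\}$.
The molecules of Frazier and Jawerth \cite{FJ} and the kernels in Triebel
\cite[Chapt.~1]{Tr08} have uniform smoothness of an order larger than
$d(1/r-1)_+-s$. The closest earlier work is due to Bui and Candy \cite{BC}, who
treat homogeneous spaces. To bound the Peetre maximal function they require that
$\wh\Phi$ and some of its derivatives are $O(|\xi|^{-d-m})$ with $m>d/r-s$. For the
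converse estimate by plain local means they assume this for all $m$, or restrict
the distributions considered. They admit slowly decaying kernels such as the
Poisson kernel, which we do not cover. In the opposite direction, Christ and
Seeger \cite{CS} obtained necessary conditions for vector-valued inequalities
with band-limited kernels. In particular they showed that the exponent in
Peetre's inequality is sharp.

We give conditions on the kernel that are both necessary and sufficient.
Theorem \ref{main1} lists all kernels for which the discrete Peetre
characterization holds if $p<1$ or $q\le1$, endpoint included. If $p\ge1$ and
$q>1$, the correct requirement is smoothness of order $-s$ measured in $L_{r'}$.
Here our necessary and sufficient conditions differ at one value of $s$.
Theorem \ref{main2} treats the other four quantities under the same sufficient
conditions. One would like to have a Besov criterion for all parameters, and to
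drop all a priori assumptions on the distribution under consideration.
Proposition \ref{counter} shows that neither is possible.

The necessity rests on a transference principle (Lemma \ref{transfer}): for $q<p$,
a scale invariant estimate on $\F$ implies the corresponding estimate on
$F^s_{q,q}$. The idea of testing with random sums over many scales comes from
\cite{CS} and from Seeger and Ullrich \cite{SU}. The sufficiency uses sharp bounds
for averaging operators on sequence spaces. The method of Str\"omberg and
Torchinsky \cite{ST}, on which \cite{Ul} relies, is replaced by a Neumann series.

The same tools apply to wavelets. Sufficient conditions for wavelet expansions
are given in \cite[Sect.~4.5]{Ul}, and sharp results for Besov spaces go back to
Bourdaud \cite{Bo}. In the $F$-scale the exact range of unconditionality is known
for the Haar system \cite{Tr10,SU} and for spline wavelets \cite{Tr10,Sr}.
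Theorem \ref{wav} determines it for every compactly supported orthonormal wavelet
system, including those of Daubechies.

Section 2 contains the results on local means, followed by their proofs. Section 3
is devoted to wavelet bases. Some facts on the regularity of scaling functions
are proved in the appendix.

\subsection{Notation}
We write $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\av_Eg=|E|^{-1}\int_Eg$.
The norm of $L_u(\R)$ is $\|\cdot\|_u$, and $M$ is the Hardy-Littlewood maximal
operator. We put $u'=u/(u-1)$ for $u>1$ and $u'=\infty$ for $u\le1$. The symbols
$\lesssim$ and $\asymp$ have their usual meaning, and $N$ denotes a sufficiently
large number. Throughout,
$$
 0<p<\infty,\qquad 0<q\le\infty,\qquad s\in\mathbb R,\qquad a>0,\qquad r=\min\{p,q\},
$$
with the usual modifications for $q=\infty$.

\section{Function spaces on $\R$}
\subsection{Lizorkin-Triebel spaces and sequence spaces}
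Fix a radial $\varphi_0\in\cS$ such that $\wh\varphi_0$ equals $1$ for $|\xi|\le1$,
is positive for $|\xi|<2$, and vanishes elsewhere. Let
$\wh\varphi=\wh\varphi_0-\wh\varphi_0(2\cdot)$ and $\varphi_j=2^{jd}\varphi(2^j\cdot)$,
$j\in\N$. Put $\tilde\varphi_j=\varphi_{j-1}+\varphi_j+\varphi_{j+1}$ with
$\varphi_{-1}=0$, so that $\tilde\varphi_j*\varphi_j=\varphi_j$. The quasi-norms of
$f\in\cS'$ in $\F$ and $B^s_{p,q}$ are those of $\{2^{js}\varphi_j*f\}_{j\ge0}$ in
$L_p(\ell_q)$ and $\ell_q(L_p)$, respectively.

For $k\in\N_0$ let $\cQ_k$ consist of the cubes $Q_{k,\nu}=2^{-k}(\nu+I)$, where
$I=[0,1)^d$ and $\nu\in\Z^d$. We call $k$ their level. If $Q=Q_{k,\nu}$, then $Q+n$
means $Q_{k,\nu+n}$. For a sequence $\lambda=\{\lambda_Q\}$ put
$$
 \lambda_k=\sum_{Q\in\cQ_k}|\lambda_Q|\chi_Q,\qquad
 \|\lambda|f_{p,q}\|=\|\{\lambda_k\}_{k\ge0}|L_p(\ell_q)\|.
$$
The power $\min\{1,r\}$ of this quasi-norm is subadditive.

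We use the following known facts. The operator $M$ is bounded on $L_u(\ell_w)$ for
$1<u<\infty$, $1<w\le\infty$ \cite{FS}. By Peetre's inequality \cite{Pe},
\begin{equation}\label{peetre}
 \|\lambda(f)|f_{p,q}\|\asymp\|f|\F\|,\qquad
 \lambda(f)_Q:=2^{ks}\sup_Q|\varphi_k*f|\quad(Q\in\cQ_k).
\end{equation}
For finitely supported $\lambda$ we have, by \cite[Sects.~2, 12]{FJ},
\begin{equation}\label{synth}
 \|h_\lambda|\F\|\lesssim\|\lambda|f_{p,q}\|,\qquad
 h_\lambda:=\sum_{k,\nu}\lambda_{Q_{k,\nu}}2^{-ks}\varphi(2^k\cdot-\nu).
\end{equation}
If $\psi\in C_c^\infty$ and $\sum_\nu\psi(\cdot-\nu)=1$, then by \cite[2.4.7]{Tr92}
\begin{equation}\label{loc}
 \sum_{\nu\in\Z^d}\|\psi(\cdot-\nu)f|\F\|^p\asymp\|f|\F\|^p.
\end{equation}
The partial sums $f^J=\sum_{j\le J}\varphi_j*f$ satisfy $\|f^J|\F\|\lesssim\|f|\F\|$.
For $1<p,q<\infty$ the space $\cS$ is dense in $\F$, the dual space is
$F^{-s}_{p',q'}$, and complex interpolation acts linearly on $(1/p,1/q)$, see
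\cite{Tr83}.

For non-negative sequences, $Q\in\cQ_k$ and $0<u<\infty$ we define
$$
 (\cN\lambda)_Q=\sum_{n\in\Z^d}\frac{\lambda_{Q+n}}{(1+|n|)^N},\qquad
 (A^u_m\lambda)_Q=\big(\av_Q\lambda_{k+m}^u\big)^{1/u}.
$$
Further, $(E_m\lambda)_Q$ is the value of $\lambda_{k-m}$ on $Q$, and $0$ if $k<m$.
Clearly $E_m$ has norm at most one on $f_{p,q}$. For $\theta>0$ and $x\in Q$,
\begin{equation}\label{max}
 \sup_{n}\,(1+|n|)^{-d/\theta}\lambda_{Q+n}\lesssim (M\lambda_k^\theta)(x)^{1/\theta}.
\end{equation}
Taking $\theta<r$ we see that $\cN$ is bounded on $f_{p,q}$.

\subsection{Kernels}
Let $\cK$ be the set of sums of a compactly supported distribution and a Schwartz
function. For $\Phi\in\cK$ the function $\wh\Phi$ is smooth, and $\Phi*f$ is defined
for all $f\in\cS'$. Moreover, there is a $\rho\ge1$ such that for every $N$
\begin{equation}\label{tail}
 |(\varphi_m*\Phi)(x)|\le c_N2^{-mN}|x|^{-N},\qquad |x|\ge\rho.
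\end{equation}
For the compactly supported part this follows from the decay of $\varphi$, and for
the Schwartz part from its vanishing moments. The same bound holds for all
dilates, at scales comparable to $2^{-m}$, of any Schwartz function with spectrum
in an annulus.

Let $\Phi_0,\Phi\in\cK$. We put $\Phi_t=t^{-d}\Phi(\cdot/t)$ for $0<t<1$ and
$\Phi_k=2^{kd}\Phi(2^k\cdot)$ for $k\in\N$. The Peetre maximal functions are
$$
 (\Phi_t^*f)_a(x)=\sup_z\frac{|(\Phi_t*f)(x+z)|}{(1+|z|/t)^a},\qquad
 (\Phi_k^*f)_a(x)=\sup_z\frac{|(\Phi_k*f)(x+z)|}{(1+2^k|z|)^a},
$$
the latter for $k\in\N_0$. Suprema are essential suprema. A convolution that is
not a locally integrable function is given the absolute value $+\infty$. The five
quantities of \cite[Thm.~2.6]{Ul} are
\begin{align*}
 \|f|\F\|_1&=\|\Phi_0*f\|_p+\Big\|\Big(\int_0^1t^{-sq}|\Phi_t*f|^q\frac{dt}t\Big)^{1/q}\Big\|_p,\\
 \|f|\F\|_2&=\|(\Phi_0^*f)_a\|_p+\Big\|\Big(\int_0^1t^{-sq}(\Phi_t^*f)_a^q\frac{dt}t\Big)^{1/q}\Big\|_p,\\
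 \|f|\F\|_3&=\|\Phi_0*f\|_p+\Big\|\Big(\int_0^1t^{-sq}\int_{|z|<t}|(\Phi_t*f)(\cdot+z)|^q\,dz\frac{dt}{t^{d+1}}\Big)^{1/q}\Big\|_p,\\
 \|f|\F\|_4&=\big\|\{2^{ks}(\Phi_k^*f)_a\}_{k\ge0}|L_p(\ell_q)\big\|,\\
 \|f|\F\|_5&=\big\|\{2^{ks}\Phi_k*f\}_{k\ge0}|L_p(\ell_q)\big\|.
\end{align*}

\begin{definition}
The triple $(\Phi_0,\Phi,a)$ is admissible for $\F$ if $\|f|\F\|_4\asymp\|f|\F\|$ for
all $f\in\cS'$, infinite values included.
\end{definition}

\subsection{Characterizations}
We consider the following conditions.
\begin{description}
\item[(C1)] $a>d/r$.
\item[(C2)] $D^\alpha\wh\Phi(0)=0$ for all multi-indices with $|\alpha|\le s$.
\item[(C3)] For each $\xi\in\R$ there is a $k\in\N_0$ with $\wh{\Phi_k}(\xi)\ne0$.
For each $\xi\ne0$ there is an $l\in\Z$ with $\wh\Phi(2^l\xi)\ne0$.
\item[(C4)] $|(\Phi_0*f)(0)|\lesssim\|f|\F\|$ for $f\in\cS$.
\end{description}

\begin{Theorem}\label{main1}
Let $\Phi_0,\Phi\in\cK$.

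{\rm(i)} Let $p<1$ or $q\le1$. Then $(\Phi_0,\Phi,a)$ is admissible for $\F$ if and
only if {\rm(C1)--(C4)} hold and
\begin{equation}\label{S1}
 \Phi\in B^{d/r-d-s}_{\infty,r}(\R).
\end{equation}

{\rm(ii)} Let $p\ge1$ and $q>1$. If the triple is admissible, then {\rm(C1)--(C4)}
hold, and $\Phi\in B^{-s}_{r',r'}(\R)$ if $r>1$, $\Phi\in B^{-s}_{\infty,1}(\R)$ if
$r=1$. Conversely, the triple is admissible if {\rm(C1)--(C4)} hold and
\begin{equation}\label{S2}
 \sum_{m\ge1}m^{1/r-1/q}\,2^{-ms}\|\varphi_m*\Phi\|_{r'}<\infty.
\end{equation}
\end{Theorem}

\begin{remark}\rm
Let $\sigma_\Phi=\sup\{\sigma:\Phi\in B^\sigma_{r',\infty}\}$. In (ii), condition
\eqref{S2} holds for $s>-\sigma_\Phi$, and the necessary condition fails for
$s<-\sigma_\Phi$. So only $s=-\sigma_\Phi$ can remain undecided. For $q\le p$,
condition \eqref{S2} means $\Phi\in B^{-s}_{q',1}$. Condition (C4) holds whenever
$\Phi_0$ satisfies \eqref{S1} or \eqref{S2}, respectively.
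\end{remark}

\begin{Theorem}\label{main2}
Assume {\rm(C1)--(C4)}, and \eqref{S1} or \eqref{S2} according to the case.

{\rm(i)} All five quantities are equivalent quasi-norms on $\F$. For $i=2,4$, every
$f\in\cS'$ with $\|f|\F\|_i<\infty$ belongs to $\F$.

{\rm(ii)} If $r\ge1$, the last assertion also holds for $i=1,3,5$.

{\rm(iii)} Let $r<1$ and $\Phi_0,\Phi\in B^K_{\infty,r}$ with $K\ge d/r-d-s$. Then it
holds for $i=1,3,5$ and all $f\in\cS'$ such that, for some $N_0\ge0$,
\begin{equation}\label{apriori}
 \sup_{j\ge0}\,2^{-jK}\|(1+|\cdot|)^{-N_0}\varphi_j*f\|_1<\infty.
\end{equation}
\end{Theorem}

Every $f\in\cS'$ satisfies \eqref{apriori} for all large $K$. Thus
\cite[Thm.~2.6]{Ul} is contained in Theorem \ref{main2}. The next result shows that
the two remaining restrictions are in the nature of the problem.

\begin{proposition}\label{counter}
Let $a>d/r$ and $\Phi_0=\varphi_0$.

{\rm(i)} Let $1<p,q<\infty$. There are two kernels in $\cK$ that satisfy {\rm(C2)}
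and {\rm(C3)} and belong to exactly the same Besov spaces, such that one gives an
admissible triple and the other does not.

{\rm(ii)} Let $p<1$ and $K\in\N$. There are $\Phi\in\cK\cap B^K_{\infty,r}$ and
$f\in\cS'\setminus\F$ such that $(\Phi_0,\Phi,a)$ is admissible, $\Phi_k*f\in\cS$ for
all $k\ge0$, and $\|f|\F\|_5<\infty$.
\end{proposition}

\subsection{Particular kernels}
\begin{corollary}
Let $B$ be the unit ball, $\Phi_0=|B|^{-1}\chi_B$ and
$\Phi=\Phi_0-2^{-d}\Phi_0(\cdot/2)$. Then $(\Phi_0,\Phi,a)$ is admissible for $\F$ if
and only if $a>d/r$ and
$$
 \max\{1/r-1,\;d/r-d\}<s<2.
$$
\end{corollary}

Indeed, $\wh\Phi_0(0)=1$ and $\wh\Phi(\xi)=c|\xi|^2+O(|\xi|^4)$ with $c\ne0$. So (C3)
holds, and (C2) means $s<2$. It is well known that both kernels belong to
$B^{1/u}_{u,\infty}$, $1\le u\le\infty$, and to no $B^{1/u}_{u,w}$ with $w<\infty$.
It remains to take $u=r'$ in Theorem \ref{main1}.

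\subsection{Proofs}
We need two lemmas. Part (i) of the first is a dyadic form of an inequality in
\cite[Sect.~6.1]{CS}. The factorization in its proof is a special case of
\cite[Thm.~8.2]{FJ}.

\begin{lemma}\label{aver}
Let $m\ge1$. The norm of $A_m^u$ on $f_{p,q}$ is at most a constant times
$$
 {\rm(i)}\ 1\ \text{ if } u=q\le p,\qquad
 {\rm(ii)}\ m^{1/p-1/q}\ \text{ if } u=p\le q,\qquad
 {\rm(iii)}\ 2^{md(1/p-1/u)}\ \text{ if } p<u,\ p\le q.
$$
\end{lemma}

\begin{proof}
For (i) let $w\ge0$ have norm one in $L_{(p/q)'}$. Then
$$
 \int w\sum_k(A^q_m\lambda)_k^q\lesssim\int Mw\sum_j\lambda_j^q\lesssim\|\lambda|f_{p,q}\|^q.
$$
Now let $p\le u$, $p\le q$, $A=A^u_m$ and $G=\|\{\lambda_j\}|\ell_q\|$.

{\em Step 1.} If $q=p$, the embedding $\ell_p\subset\ell_u$ gives the bound
$2^{md(1/p-1/u)}$.

{\em Step 2.} Let $q=\infty$. For $n\in\Z$ let $\mathcal R_n$ consist of the maximal
cubes among those $R$ with $\lambda_R>2^n$. They form a partition of $\{G>2^n\}$.
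Fix $Q\in\cQ_k$ and put $g_Q=\max_{R\supseteq Q}\lambda_R\le\inf_QG$. Let
$P\in\cQ_{k+m}$, $P\subset Q$, satisfy $\lambda_P>2g_Q$, and choose $n$ with
$2^n<\lambda_P\le2^{n+1}$. Then $P\subseteq R\subsetneq Q$ for some
$R\in\mathcal R_n$. Since $p/u\le1$, we obtain
$$
 (A\lambda)_Q^p\lesssim g_Q^p+\sum_n2^{np}\sum_R(|R|/|Q|)^{p/u},
$$
where $R$ runs over the cubes of $\mathcal R_n$ in $Q$ with levels $k+1,\dots,k+m$.
We estimate the supremum over $Q\ni x$ of the first term by $G(x)^p$, and that of
the second term by the sum over $Q\ni x$. Integration gives
$$
 \|A\lambda|f_{p,\infty}\|^p\lesssim\|G\|_p^p+
 \sum_n2^{np}\sum_{R\in\mathcal R_n}|R|\sum_{i=1}^m2^{id(1-p/u)}
 \lesssim\|G\|_p^p\sum_{i=1}^m2^{id(1-p/u)}.
$$
This is the assertion for $q=\infty$.

{\em Step 3.} Let $p<q<\infty$. Let $\gamma_Q\ge\lambda_Q$ be a median of $G$ on $Q$,
and put $\alpha_Q^p=\lambda_Q^q\gamma_Q^{p-q}$, with $\alpha_Q=0$ if $\lambda_Q=0$.
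Since $G\ge\gamma_Q$ on half of $Q$, we have $\gamma_k^{p/2}\lesssim M(G^{p/2})$.
Hence $\|\gamma|f_{p,\infty}\|\lesssim\|G\|_p$. Since $G\le\gamma_Q$ on half of $Q$,
$$
 \|\alpha|f_{p,p}\|^p\le2\sum_Q\lambda_Q^q\int_QG^{p-q}=2\|G\|_p^p.
$$
Now $\lambda=\alpha^{p/q}\gamma^{1-p/q}$, and H\"older's inequality yields
$$
 \|A\lambda|f_{p,q}\|\le\|A\alpha|f_{p,p}\|^{p/q}\,\|A\gamma|f_{p,\infty}\|^{1-p/q}.
$$
Steps 1 and 2 finish the proof.
\end{proof}

\begin{lemma}\label{transfer}
Let $q\le p$. For $k\in\Z$ and $x\in\R$ let $f\mapsto\pi_kf(x)$ be a seminorm on
$\cS$, measurable in $x$. Assume that, for $n\in\Z$ and $y\in2^{-k}\Z^d$,
$$
 \pi_{k+n}[f(2^n\cdot)](x)=\pi_kf(2^nx),\qquad \pi_k[f(\cdot-y)](x)=\pi_kf(x-y).
$$
Assume also that
\begin{equation}\label{hyp}
 \sum_{k\ge1}2^{ksq}\int_I(\pi_kf)^q\lesssim\|f|\F\|^q,\qquad f\in\cS.
\end{equation}
Then, for all finitely supported $\lambda$,
$$
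 \sum_{k\in\Z}2^{ksq}\|\pi_kh_\lambda\|_q^q\lesssim\|\lambda|f_{q,q}\|^q.
$$
\end{lemma}

\begin{proof}
It suffices to bound the sum over $k\ge-l$, with integration over $[-2^l,2^l)^d$,
uniformly for large $l$. A translation and a dilation map this cube to $I$ and
multiply both sides by the same factor. So we may assume that all cubes with
$\lambda_Q\ne0$ lie in $I$, and have to bound $\sum_{k\ge1}2^{ksq}\int_I(\pi_kh_\lambda)^q$.

Let $D\in\N$ exceed the levels of these cubes. For $P=Q_{iD,\nu}\subset I$ put
$h^P=2^{-iDs}h_\lambda(2^{iD}\cdot-\nu)$. With independent random signs let
$$
 f=\sum_{i=1}^n\ \sum_{P\in\cQ_{iD},\,P\subset I}\pm h^P.
$$
Changing the sign at $P$ changes $f$ by $\pm2h^P$. Hence, for fixed $k$, $x$ and $P$,
\begin{equation}\label{sign}
 \mathbb E\,(\pi_kf(x))^q\ge\tfrac12(\pi_kh^P(x))^q.
\end{equation}
We use this for $iD<k\le(i+1)D$ and the cube $P\in\cQ_{iD}$ that contains $x$. Let
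$H$ be the $\Z^d$-periodic extension of $\sum_Q|\lambda_Q|^q\chi_Q$. By \eqref{hyp}
and \eqref{synth},
$$
 \frac n2\sum_{k=1}^D2^{ksq}\int_I(\pi_kh_\lambda)^q
 \lesssim\Big\|\sum_{i=1}^nH(2^{iD}\cdot)\Big|L_{p/q}(I)\Big\|.
$$
The function $H$ is constant on cubes of level $D$. So the functions $H(2^{iD}\cdot)$
are bounded, independent and identically distributed on $I$. By the law of large
numbers, the norm on the right divided by $n$ tends to
$\int_IH=\|\lambda|f_{q,q}\|^q$. Finally let $D\to\infty$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main1}}
Put $L=\max\{\lfloor s\rfloor+1,0\}$. Then $L>s$, and (C2) says that $\wh\Phi$
vanishes to order at least $L$ at the origin. Steps 1 and 2 prove the sufficiency,
and Step 3 the necessity.

\medskip\noindent{\em Step 1. The upper estimate.} Let $f\in\F$, $\lambda=\lambda(f)$
and $v=\max\{r,1\}$, so that $v'=r'$. For $Q\in\cQ_k$, $k\ge1$, put
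$$
 \mu_Q=2^{ks}\sup\{|(\Phi_t*f)(x)|:x\in Q,\ 2^{-k}\le t<2^{1-k}\}.
$$
For $Q\in\cQ_0$ put $\mu_Q=\sup_Q|\Phi_0*f|$. We claim that
\begin{equation}\label{upper}
 \|\mu|f_{p,q}\|\lesssim\|f|\F\|.
\end{equation}
By (C1) and \eqref{max} with $\theta=d/a$, this gives $\|f|\F\|_i\lesssim\|f|\F\|$
for $i=2,4$, and hence for all $i$.

\smallskip\noindent{\em Substep 1.1.} Let $k\ge1$ and $2^{-k}\le t<2^{1-k}$. We write
$$
 \Phi_t*f=\sum_{j\ge0}(\Phi_t*\tilde\varphi_j)*(\varphi_j*f).
$$
If $j=k-m$ with $m\ge0$, then (C2), applied to the Fourier transform
$\wh\Phi(t\xi)\wh{\tilde\varphi_j}(\xi)$, gives
$$
 |(\Phi_t*\tilde\varphi_j)(y)|\lesssim2^{-mL}2^{jd}(1+2^j|y|)^{-N}.
$$
If $j=k+m$ with $m\ge1$, write $\Phi_t*\tilde\varphi_j=t^{-d}\Theta(\cdot/t)$. The
spectrum of $\Theta$ lies in $\{2^{m-2}\le|\xi|\le2^{m+3}\}$. By Young's inequality
and \eqref{tail}, the $L_{v'}$-norm of $\Theta$ on a unit cube at distance $n$ from
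the origin is at most $c\,2^{ms}b_m(1+n)^{-N}$, where
$$
 b_m=2^{-ms}\Big(2^{-mN}+\sum_{l\ge0,\ |l-m|\le3}\|\varphi_l*\Phi\|_{v'}\Big).
$$
We apply H\"older's inequality on each cube $Q+n$. On all levels $k\ge1$ this yields
\begin{equation}\label{major}
 \mu\le T\lambda:=c\sum_{m\ge0}2^{-m(L-s)}E_m\cN\lambda+c\sum_{m\ge1}b_m\,\cN A^v_m\lambda.
\end{equation}
The same argument works on level $0$ if $b_m$ is formed with $\Phi_0$. No moment
condition is needed there, since only $j=0$ contributes to the first sum.

\smallskip\noindent{\em Substep 1.2.} We show that $T$ is bounded on $f_{p,q}$. The first
sum is harmless because $L>s$. In case (ii) the space is normed, and $A^v_m$ has
norm $O(m^{1/r-1/q})$ by Lemma \ref{aver}(i),(ii). So \eqref{S2} suffices.

In case (i) we have $v=1$, and $A^1_m$ has norm $O(2^{md(1/r-1)})$. For $q\le p$
this follows from Lemma \ref{aver}(i) and
$A^1_m\lambda\le2^{md(1/q-1)}A^q_m\lambda$, which holds as $q\le1$. For $p<q$ we have
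$p<1$ and use Lemma \ref{aver}(iii). Finally,
$\sum_m(2^{md(1/r-1)}b_m)^r<\infty$ by \eqref{S1}.

\smallskip\noindent{\em Substep 1.3.} It remains to treat level $0$ under (C4). The
Schwartz part of $\Phi_0$ is covered by Substeps 1.1 and 1.2, and so satisfies
(C4). Hence we may assume that $\Phi_0$ has compact support. If $g\in\F$ has compact
support, then $g^J\in\cS$. By (C4) and translation invariance,
$\|\Phi_0*g^J\|_\infty\lesssim\|g|\F\|$. Letting $J\to\infty$ we get the same bound
for $\Phi_0*g$. Now \eqref{loc} gives $\sum_{Q\in\cQ_0}\mu_Q^p\lesssim\|f|\F\|^p$.
This proves \eqref{upper}.

\medskip\noindent{\em Step 2. The lower estimate.} This step uses only (C3), and
$f\in\cS'$ is arbitrary. For $1\le\tau<2$ put $\Phi_{0,\tau}=\Phi_0$ and
$\Phi_{k,\tau}=\Phi_{\tau2^{-k}}$, $k\ge1$. There are $j_0\in\N$ and $0<\delta<1$ such that
$$
 w_{j,\tau}:=\sum_{k\ge0,\ |k-j|\le j_0}|\wh{\Phi_{k,\tau}}|^2\ge c>0
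 \quad\text{on }\operatorname{supp}\wh{\varphi_j}
$$
for all $j\ge0$ and $1\le\tau\le1+\delta$. For large $j$ this follows from the second
part of (C3), by compactness of an annulus and scaling. For the finitely many
other $j$ it follows from the first part. Define $\Lambda_{j,k,\tau}$ by its Fourier
transform $\wh{\varphi_j}\,\overline{\wh{\Phi_{k,\tau}}}/w_{j,\tau}$. Then
$$
 \varphi_j*f=\sum_{|k-j|\le j_0}\Lambda_{j,k,\tau}*\Phi_{k,\tau}*f,\qquad
 |\Lambda_{j,k,\tau}(y)|\le c_N2^{jd}(1+2^j|y|)^{-N}.
$$
Put $u_{k,\tau}=2^{ks}|\Phi_{k,\tau}*f|$ and, for $Q\in\cQ_j$,
$$
 (S\alpha)_Q=\sum_{|k-j|\le j_0}\ \sum_{P\in\cQ_k}(1+2^j\operatorname{dist}(P,Q))^{-N}\alpha_P.
$$
By \eqref{max}, $S$ is bounded on $f_{p,q}$. We have shown that
$\lambda(f)\lesssim S\{\av_Pu_{k,\tau}\}_P$ for each $\tau$ and arbitrarily large $N$.

Fix $0<\theta<\min\{1,r\}$. Let $\omega$ be the Dirac measure at $1$ if $i=4,5$, and
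normalized Lebesgue measure on $[1,1+\delta]$ if $i=1,2,3$. We raise the last
inequality to the power $\theta$, use subadditivity, and integrate in $\tau$. Then we
apply H\"older's inequality to the sum over $P$, which only changes $N$. The result is
\begin{equation}\label{lower}
 \lambda(f)\lesssim S\alpha,\qquad
 \alpha_P:=\Big(\int(\av_Pu_{k,\tau})^\theta\,d\omega(\tau)\Big)^{1/\theta}\quad(P\in\cQ_k).
\end{equation}
At each point of $P$, the mean $\av_Pu_{k,\tau}$ is dominated by $2^{ks}$ times the
corresponding Peetre maximal function. Since $\theta\le q$, \eqref{peetre} and
\eqref{lower} give
\begin{equation}\label{lower24}
 \|f|\F\|\lesssim\|\alpha|f_{p,q}\|\lesssim\|f|\F\|_i,\qquad i=2,4,\quad f\in\cS'.
\end{equation}

\medskip\noindent{\em Step 3. Necessity.} Let the triple be admissible. We use that a
Peetre maximal function which does not vanish identically is bounded from below
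by $c(1+|x|)^{-a}$. This shows at once that $a>d/p$. Condition (C4) follows from
$|(\Phi_0*f)(0)|\lesssim\inf_I(\Phi_0^*f)_a$.

\smallskip\noindent{\em Substep 3.1. Moments.} Suppose that the first nonzero homogeneous
Taylor polynomial $P$ of $\wh\Phi$ at $0$ has degree $l\le s$. For band-limited
$f\in\cS$ we have $2^{kl}\Phi_k*f\to P(-i\nabla)f$ uniformly. If $l<s$ or $q<\infty$,
this gives $\|\varphi_0|\F\|_4=\infty$, a contradiction.

If $l=s$ and $q=\infty$, it gives $\|P(-i\nabla)f\|_p\lesssim\|f|F^s_{p,\infty}\|$. Choose
a unit vector $\xi$ with $P(\xi)\ne0$ and let
$$
 f(x)=\varphi_0(x)\sum_{j=3}^J\pm2^{-js}e^{i2^j\xi\cdot x}.
$$
These functions are bounded in $F^s_{p,\infty}$. The modulus of $P(-i\nabla)$ applied to
the $j$-th term tends uniformly to $|P(\xi)\varphi_0|$. By Khintchine's inequality,
$\|P(-i\nabla)f\|_p\gtrsim\sqrt J$ for large $J$ and suitable signs. This
contradiction proves (C2).

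\smallskip\noindent{\em Substep 3.2. Smoothness.} For $k\in\Z$ put
$$
 \pi_kf(x)=\sup_z\frac{|(2^{kd}\Phi(2^k\cdot)*f)(x+z)|}{(1+2^k|z|)^a}.
$$
We claim that, for finitely supported $\lambda$,
\begin{equation}\label{homog}
 \big\|\{2^{ks}\pi_kh_\lambda\}_{k\in\Z}|L_r(\ell_q)\big\|\lesssim\|\lambda|f_{r,r}\|.
\end{equation}
If $q\le p$, this is Lemma \ref{transfer}, since \eqref{hyp} follows from H\"older's
inequality on $I$. If $p<q$, apply admissibility and \eqref{synth} to
$h_\lambda(2^n\cdot)$, rescale, and let $n\to\infty$. Then use
$\|\lambda|f_{p,q}\|\le\|\lambda|f_{p,p}\|$.

Let $r\le1$, and take $h_\lambda=\varphi$. For $m\ge1$ and $2^{m-1}\le|x|<2^m$ we have
$$
 \pi_{-m}\varphi(x)\gtrsim2^{-md}\sup_{|z|\le\rho}|(\varphi_m*\Phi)(z)|.
$$
These shells are disjoint. So \eqref{homog} and \eqref{tail} give
$\sum_m2^{m(d-dr-sr)}\|\varphi_m*\Phi\|_\infty^r<\infty$, which is \eqref{S1}.

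Let $r>1$. The term $k=0$ in \eqref{homog} gives
$|(\Phi*h_\lambda)(0)|\lesssim\|\lambda|f_{r,r}\|$. For any $\Theta\in\cK$, and $\lambda$
vanishing on level $0$,
$$
 (\Theta*h_\lambda)(0)=\sum_{k,\nu}2^{-kd}\lambda_{Q_{k,\nu}}2^{-ks}(\varphi_k*\Theta)(-2^{-k}\nu).
$$
The spectrum of $\varphi_k*\Theta$ lies in a ball of radius $2\cdot2^k<\pi2^k$. By the
sampling theorem, its $L_w$-norm, $1\le w\le\infty$, is controlled by the normalized
$\ell_w$-norm of these samples. Duality for sequences now shows, for $1<u<\infty$,
\begin{equation}\label{dual}
 |(\Theta*h_\lambda)(0)|\lesssim\|\lambda|f_{u,u}\|\ \text{ for all finite }\lambda
 \quad\Longrightarrow\quad\Theta\in B^{-s}_{u',u'}.
\end{equation}
Thus $\Phi\in B^{-s}_{r',r'}$. The same argument on a single level, or on a single cube
if $p\le1$, shows that (C4) implies $\Phi_0\in B^{-s}_{p',\infty}$.

\smallskip\noindent{\em Substep 3.3. Condition {\rm(C3)}.} Let
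$f(x)=e^{i\zeta\cdot x}\varphi_0(\eps x)$ with $0<\eps<1$. By (C2), the function
$\eta\mapsto\wh{\Phi_k}(\zeta+\eps\eta)-\wh{\Phi_k}(\zeta)$ and each of its derivatives
are $O(\eps2^{-kL})$ for $|\eta|\le2$, with constants depending on $\zeta$. Hence
$$
 (\Phi_k^*f)_a(x)\le\big(c|\wh{\Phi_k}(\zeta)|+c_\zeta\,\eps2^{-kL}\big)(1+\eps|x|)^{-a}.
$$
On the other hand, $\liminf_{\eps\to0}\eps^{d/p}\|f|\F\|\gtrsim(1+|\zeta|)^s$. Since
$a>d/p$ and $L>s$, we conclude that
\begin{equation}\label{symbol}
 (1+|\zeta|)^s\lesssim\big\|\{2^{ks}\wh{\Phi_k}(\zeta)\}_{k\ge0}|\ell_q\big\|,\qquad\zeta\in\R.
\end{equation}
This implies the first part of (C3).

Suppose that the second part fails at $\xi$, where we may take $1\le|\xi|<2$. Put
$$
 \eps_m=2^{-ms}\sup\{|\nabla\wh\Phi(\zeta)|:2^{m-1}\le|\zeta|\le2^{m+2}\},\qquad m\in\Z.
$$
Substep 3.2 gives $2^{-ms}\|\varphi_m*\Phi\|_{r'}\to0$. With \eqref{tail} we get
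$2^{-ms}\|(1+|\cdot|)\varphi_m*\Phi\|_1\to0$, and so $\eps_m\to0$ as $m\to\infty$. For
$m\le0$, (C2) gives $\eps_m\lesssim2^{m(L-1-s)}$. Fix $\eta\in\R$ and put
$\zeta_J=2^J\xi+\eta$. As $\wh\Phi(2^{J-k}\xi)=0$, we have for large $J$ and all $k\ge1$
$$
 2^{(k-J)s}|\wh{\Phi_k}(\zeta_J)|\le|\eta|\,2^{-k}\eps_{J-k}.
$$
The $\ell_q$-norm in $k$ of the right side tends to zero as $J\to\infty$. So
\eqref{symbol} yields
$$
 \liminf_{J\to\infty}2^{-Js}|\wh{\Phi_0}(2^J\xi+\eta)|\ge c>0,
$$
with $c$ independent of $\eta$. However, $\Phi_0\in B^{-s}_{w,\infty}$ for
$w=\min\{p',2\}>1$, by Substep 3.2 and \eqref{tail}. By the Hausdorff-Young
inequality, the $L_{w'}$-norms of $2^{-Js}\wh{\Phi_0}$ on
$\{2^{J-1}\le|\zeta|\le2^{J+2}\}$ are bounded. Since $w'<\infty$, this contradicts
Fatou's lemma.

\smallskip\noindent{\em Substep 3.4. Condition {\rm(C1)}.} By (C3), $\pi_k\varphi\not\equiv0$
for some $k\in\Z$. By \eqref{homog} this function belongs to $L_r$. Hence $a>d/r$.
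\qed

\subsubsection*{Proof of Theorem \ref{main2}}
We keep the notation of Steps 1 and 2 above. In view of \eqref{upper} and
\eqref{lower24}, only the lower estimates for $i=1,3,5$ remain. Put
$$
 W_k(x)=\Big(\int u_{k,\tau}(x)^q\,d\omega(\tau)\Big)^{1/q}.
$$
If $i=3$ and $k\ge1$, replace $u_{k,\tau}(x)^q$ here by its mean over the ball with
center $x$ and radius $\tau2^{-k}$. Then $\|\{W_k\}|L_p(\ell_q)\|\lesssim\|f|\F\|_i$. By
the theorems of Fubini and H\"older, for finite $0<w\le q$ and $P\in\cQ_k$,
\begin{equation}\label{W}
 \int\av_Pu_{k,\tau}^w\,d\omega(\tau)\lesssim\av_{5P}W_k^w.
\end{equation}
Let $\beta_P^\theta$ be the left side of \eqref{W} for $w=\theta$. Then
$\beta_k^\theta\lesssim MW_k^\theta$, and so $\|\beta|f_{p,q}\|\lesssim\|f|\F\|_i$. For every
$\eps>0$,
$$
 \av_Pu_{k,\tau}\le\mu_P^{1-\theta}\av_Pu_{k,\tau}^\theta
 \le\eps\mu_P+c_\eps(\av_Pu_{k,\tau}^\theta)^{1/\theta}.
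$$
We insert this into \eqref{lower} and rename $\eps$. This gives
\begin{equation}\label{absorb}
 \lambda(f)\le c_\eps S\beta+\eps S\mu.
\end{equation}

{\em Step 1.} If $f\in\F$, then $\|\mu|f_{p,q}\|\lesssim\|\lambda(f)|f_{p,q}\|<\infty$ by
\eqref{upper}. For small $\eps$ the last term in \eqref{absorb} can be absorbed.
This proves (i).

{\em Step 2.} Let $r\ge1$ and $\|f|\F\|_i<\infty$. By \eqref{W} with $w=1$, each
$\alpha_k$ is in $L_p$. By \eqref{lower}, so is each $\varphi_j*f$. Hence $f^J\in\F$.
Since $f^J=2^{Jd}\varphi_0(2^J\cdot)*f$, part (i) and Minkowski's inequality give
$$
 \|f^J|\F\|\lesssim\|f^J|\F\|_i\lesssim\|f|\F\|_i.
$$
Letting $J\to\infty$ proves (ii).

{\em Step 3.} In (iii) we have $v=1$. Form $T$ with the sum of the numbers $b_m$ of
$\Phi$ and of $\Phi_0$. Then $T$ is linear, positive, and bounded on $f_{p,q}$.
Consider the norm
$$
 \|\lambda|Z\|=\sup_k2^{-k(K+s)}\|(1+|\cdot|)^{-N_0}\lambda_k\|_1.
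$$
From \eqref{apriori} and $\varphi_j*f=\tilde\varphi_j*\varphi_j*f$ we get
$\lambda(f)\in Z$. The operators $\cN$ and $S$ are bounded on $Z$ for large $N$. Since
$K+s\ge0$, the $E_m$ have norm at most one on $Z$, and $A^1_m$ has norm
$O(2^{m(K+s)})$. As $\Phi_0,\Phi\in B^K_{\infty,1}$, it follows that $T$ is bounded on $Z$.

In particular, the series in Substep 1.1 converge locally uniformly, and
$\mu\le T\lambda(f)$ on all levels. Iterating \eqref{absorb} gives
$$
 \lambda(f)\le c_\eps\sum_{l<n}(\eps ST)^lS\beta+(\eps ST)^n\lambda(f).
$$
For small $\eps$ the last term tends to zero in $Z$, hence entrywise, and the series
converges in $f_{p,q}$. So $\lambda(f)\in f_{p,q}$, and $f\in\F$ by \eqref{peetre}.\qed

\subsubsection*{Proof of Proposition \ref{counter}}
{\em Step 1.} We prove (i). Take $\phi\in C_c^\infty$ with $\wh\phi(0)=1$, and define
$\phi^m$ by $\wh{\phi^m}=\wh\phi\,\wh{\varphi_0}(2^{-m/2}\cdot)$. Then
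$\phi^m-\phi=O(2^{-mN})$ in $\cS$ for every $N$. For large $m_0$ let
$$
 \Phi=\varphi+\sum_{m\ge m_0}\Theta^m,\qquad
 \Theta^m(x)=m^{-1}2^{ms}e^{i\vartheta_m2^mx_1}\phi^m(x),
$$
where either $\vartheta_m\equiv1$ or $\vartheta_m=1+1/m$. Both kernels are in $\cK$.
They satisfy (C2) and (C3), because $\wh\Phi=\wh\varphi$ for $|\xi|\le4$. Using a
resolution of unity that equals one on the spectra of the $\Theta^m$, we see that
each belongs to $B^\sigma_{u,w}$ if and only if $\{2^{m(\sigma+s)}/m\}\in\ell_w$.

Let $\vartheta_m\equiv1$ and $f(x)=\varphi_0(\eps x)\sum_{j=1}^{2J}2^{-js}e^{i2^jx_1}$. For
small $\eps$ we have $\|f|\F\|\lesssim J^{1/q}\eps^{-d/p}$. For $1\le k\le J$,
$$
 2^{ks}(\Phi_k*f)(x)=\varphi_0(\eps x)\Big(e^{i2^kx_1}+\sum_{m=m_0}^{2J-k}m^{-1}e^{i2^{k+m}x_1}\Big)+O_J(\eps).
$$
All these exponentials equal one if $x_1\in2\pi2^{-k}\Z$. So
$2^{ks}(\Phi_k^*f)_a\gtrsim\log J$ on $\{|x|\le c/\eps\}$, for large $J$ and small $\eps$.
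Thus $\|f|\F\|_4\gtrsim J^{1/q}\eps^{-d/p}\log J$, and the triple is not admissible.

Let $\vartheta_m=1+1/m$. The spectrum of $\Theta^m_k=2^{kd}\Theta^m(2^k\cdot)$ lies in the
ball $B_{k,m}$ with center $\vartheta_m2^{k+m}e_1$ and radius $2^{k+m/2+1}$. These balls
are pairwise disjoint if $m_0$ is large. Fix points $x_Q\in Q$ and consider the
linear operators
$$
 (T_nf)_Q=2^{ks}\sum_{2^n\le m<2^{n+1},\ m\ge m_0}(\Theta^m_k*f)(x_Q),\qquad Q\in\cQ_k,\ k\ge1.
$$
If $\wh{f_{k,m}}=\wh f$ on $B_{k,m}$, then
$$
 |(T_nf)_Q|\lesssim2^{-n}\sum_{2^n\le m<2^{n+1},\ m\ge m_0}2^{(k+m)s}\inf_QMf_{k,m}.
$$
The choice $f_{k,m}=\tilde\varphi_{k+m}*f$ shows that $T_n:F^s_{p_1,q_1}\to L_{p_1}(\ell_{q_1})$
has norm $O(1)$ for all $1<p_1,q_1<\infty$. The choice
$\wh{f_{k,m}}=\chi_{B_{k,m}}\wh f$, with the Cauchy-Schwarz inequality and Plancherel's
theorem, gives the norm $O(2^{-n/2})$ for $p_1=q_1=2$. By complex interpolation,
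the norms on $\F$ decay geometrically in $n$, uniformly in the points $x_Q$. We sum
over $n$ and take the supremum over these points. Together with \eqref{max} this
gives $\|f|\F\|_4\lesssim\|f|\F\|$. By \eqref{lower24} the triple is admissible.

\medskip\noindent{\em Step 2.} We prove (ii). We may assume $K\ge d/r-d-s$, and put
$\kappa=K+d+|s|+1$. Let $\Gamma\in\cS$ be such that $\wh\Gamma$ is positive for
$0.7<|\xi|<2$, vanishes elsewhere, and equals one for $1\le|\xi|\le1.4$. Since $p<1$,
Jensen's inequality allows us to fix $\gamma<1$ with
$\gamma^p>\frac1{2\pi}\int_0^{2\pi}(1+\cos y)^p\,dy$.

We construct integers $k_1<k_2<\dots$, nonzero band-limited $g_j\in\cS$, and
consecutive finite nonempty intervals $J_1,J_2,\dots$ that partition
$\{2,3,\dots\}$. Write
$$
 \vartheta_j=1+\frac1{j+2},\qquad \xi_j=\vartheta_j2^{k_j}e_1,\qquad c_j(x)=\cos(\xi_j\cdot x).
$$
We always take $k_j$ so large that $2^{-k_j/4}\le10^{-2}(j+2)^{-2}$. Then the
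intervals $\vartheta_j[1-2^{-k_j/4},1+2^{-k_j/4}]$ are disjoint and lie in $(1,1.4)$.

Start with $g_1=\varphi_0c_1$. Once $g_i$ is known, choose the length of $J_i$ such that
$2^{k_is}\gamma^{|J_i|}\|g_i\|_p\le2^{-i}$. For $j\in J_i$, which implies $j>i$, put
$$
 G_j=g_i\prod_{l\in J_i,\ l<j}(1+c_l),\qquad g_j=2^{\kappa k_j}G_jc_j.
$$
The function $G_j$ does not depend on $k_j$. So we can take $k_j\ge4k_i+4$ so large
that the spectrum of $G_j$ lies in $\{|\xi|\le2^{k_j/2}\}$ and
$$
 \|G_j\|_\infty\le2^{k_j},\qquad \|G_j(1+c_j)\|_p\le\gamma\|G_j\|_p,\qquad 2^{k_js}\|g_j\|_p\ge j.
$$
For the last two conditions we use that rapidly oscillating periodic functions
converge weakly to their means, and that $\kappa+s>0$. Now define $f=\sum_jg_j$, which
converges in $\cS'$, and
$$
 \wh\Phi(\xi)=\wh\Gamma(\xi)+\sum_i\sum_{j\in J_i}2^{-\kappa k_j}\sum_\pm
 \wh{\varphi_0}\big(2^{-k_j/2}(\xi\mp2^{-k_i}\xi_j)\big).
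$$
The $j$-th term of $\Phi$ is $O(2^{-(\kappa-d)k_j})$ and has spectrum in
$\{|\xi|\le2^{k_j+1}\}$. Outside the unit ball it is $O(2^{-k_jN}|x|^{-N})$ for every $N$,
together with its derivatives. Hence $\Phi\in\cK\cap B^K_{\infty,r}$. Conditions
(C2)--(C4) are clear, so the triple is admissible.

The $j$-th term of $\wh\Phi$ and $\wh{g_j}$ are both supported in balls whose radius is
at most $2^{-k_j/4}$ times the modulus of the center. By the disjointness of the
above intervals, the restriction of $\wh{\Phi_k}$ to the spectrum of $g_j$ is as
follows. It is $1$ if $k=k_j$, it is $2^{-\kappa k_j}$ if $k=k_i$ and $j\in J_i$, and it is
$0$ otherwise. Therefore $\Phi_k*f=0$ unless $k$ is one of the $k_i$, and
$$
 \Phi_{k_i}*f=g_i+\sum_{j\in J_i}G_jc_j=g_i\prod_{j\in J_i}(1+c_j).
$$
So $2^{k_is}\|\Phi_{k_i}*f\|_p\le2^{-i}$, and $\|f|\F\|_5<\infty$. But
$2^{k_js}\|\Gamma_{k_j}*f\|_p=2^{k_js}\|g_j\|_p$ is unbounded. By \eqref{upper} for the
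kernel $\Gamma$, this shows that $f\notin\F$.\qed

\section{Wavelet bases}
Let $\psi^0$ be an orthonormal scaling function on $\mathbb R$ and $\psi^1$ an
associated wavelet, both with compact support. Each is a finite linear
combination of the functions $\psi^0(2\cdot-n)$. For $c\in\{0,1\}^d$ put
$\Psi^c=\psi^{c_1}\otimes\dots\otimes\psi^{c_d}$. Then
\begin{equation}\label{system}
 \{\Psi^0(\cdot-\nu)\}_{\nu\in\Z^d}\cup
 \{2^{kd/2}\Psi^c(2^k\cdot-\nu)\}_{c\ne0,\ k\in\N_0,\ \nu\in\Z^d}
\end{equation}
is an orthonormal basis of $L_2(\R)$. When we call it a basis of $\F$, the
coefficients of $f\in\cS$ are understood to be the $L_2$ inner products. Put
$$
 \sigma(u)=\sup\{\sigma:\Psi^0\in B^\sigma_{u,\infty}(\R)\}.
$$

\begin{Theorem}\label{wav}
Let $1<p,q<\infty$. The system \eqref{system} is an unconditional basis of $\F(\R)$ if
and only if
\begin{equation}\label{range}
 -\sigma(\max\{p',q'\})<s<\sigma(\max\{p,q\}).
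\end{equation}
\end{Theorem}

\begin{proof}
{\em Step 1.} Assume \eqref{range}. For $Q=Q_{k,\nu}$ put
$$
 (\mathcal A^cf)_Q=2^{k(s+d)}\langle f,\Psi^c(2^k\cdot-\nu)\rangle,
$$
where only $k=0$ is used if $c=0$. Note that $r'=\max\{p',q'\}$. By Lemma
\ref{reg}(i),(iii), the kernels $\overline{\Psi^c(-\cdot)}$ satisfy \eqref{S2}, and for
$c\ne0$ also (C2). So \eqref{major} and Substep 1.2 show that
$\mathcal A^c:\F\to f_{p,q}$ is bounded.

Condition \eqref{range} does not change if $(p,q,s)$ is replaced by $(p',q',-s)$.
By duality, the synthesis operators
$\lambda\mapsto\sum\lambda_{Q_{k,\nu}}2^{-ks}\Psi^c(2^k\cdot-\nu)$ are therefore bounded from
$f_{p,q}$ to $\F$. Their series converge unconditionally, as $p,q<\infty$. Analysis
followed by synthesis is the identity on $\cS$, hence on $\F$. Mollifications of a
wavelet converge both in $L_2$ and in $\F$, so biorthogonality persists. Thus
\eqref{system} is an unconditional basis.

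{\em Step 2.} Conversely, let \eqref{system} be an unconditional basis. Then the
orthogonal projections $P_E$ onto spans of finite subsets $E$ of the system satisfy
$\|P_Ef|\F\|\lesssim\|f|\F\|$ for $f\in\cS$. They are self-adjoint, so the same holds
in $F^{-s}_{p',q'}$. It therefore suffices to deduce the left inequality in
\eqref{range} from this bound. Let $\Psi=\Psi^{(1,\dots,1)}$. We claim that
\begin{equation}\label{claim}
 |\langle h_\lambda,\Psi\rangle|\lesssim\|\lambda|f_{r,r}\|.
\end{equation}
For $p\le q$ this follows from \eqref{synth} and the case $E=\{\Psi\}$.

Let $q<p$. For $k\in\Z$ and $x\in2^{-k}(\nu+I)$ put $\pi_kf(x)=|c_{k,\nu}|$, where
$c_{k,\nu}=2^{kd}\langle f,\Psi(2^k\cdot-\nu)\rangle$. Since $\Psi$ is not band-limited,
there is an $l\ge1$ with $\varphi_l*\Psi\ne0$. This function is real analytic, so it
does not vanish identically on $I$. With random signs let
$$
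 g=\sum_{k=1}^n\ \sum_{Q_{k,\nu}\subset I}\pm c_{k,\nu}\Psi(2^k\cdot-\nu).
$$
Then $\|g|\F\|\lesssim\|f|\F\|$. As in \eqref{sign}, for $x\in Q_{k,\nu}\subset I$ and
$1\le k\le n$,
$$
 \mathbb E\,|(\varphi_{k+l}*g)(x)|^q\ge\tfrac12|c_{k,\nu}|^q\,|(\varphi_l*\Psi)(2^kx-\nu)|^q.
$$
Multiply by $2^{ksq}$, sum over $k$, and integrate over $I$. H\"older's inequality and
$n\to\infty$ give \eqref{hyp}. The term $k=0$ in the conclusion of Lemma
\ref{transfer} yields \eqref{claim}.

By \eqref{dual}, $\Psi\in B^{-s}_{r',r'}$. Lemma \ref{reg}(i),(ii) gives $-s<\sigma(r')$.
\end{proof}

\begin{remark}\rm
For the Haar system $\sigma(u)=1/u$, and we recover \cite[Thm.~1.1]{SU}. For the
Sobolev spaces $H^s_p=F^s_{p,2}$ the range is
$-\sigma(\max\{p',2\})<s<\sigma(\max\{p,2\})$. For example, the Daubechies system on
$\mathbb R$ with two vanishing moments has $\sigma(2)=1$, see \cite{Ei}. Since $\sigma$ is
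non-increasing, it is not an unconditional basis of $W^1_p(\mathbb R)$ for any
$1<p<\infty$.
\end{remark}

\appendix
\section{Appendix: Regularity of scaling functions}
Statements of the following type are familiar from the theory of refinable
functions, see \cite{Vi} and \cite[Chapt.~3]{Co}. We prove the version used above.
Let $L_\psi\ge1$ be the order of the first non-vanishing moment of $\psi^1$.

\begin{lemma}\label{reg}
Let $1<u<\infty$ and $\sigma\in\mathbb R$.

{\rm(i)} If $\Psi^0\in B^\sigma_{u,w}$, then all $\Psi^c$ belong to this space. If
$\Psi^{(1,\dots,1)}\in B^\sigma_{u,w}$, then $\Psi^0\in B^\sigma_{u,w}$.

{\rm(ii)} If $\Psi^0\in B^\sigma_{u,u}$, then $\sigma<\sigma(u)$.

{\rm(iii)} $\sigma(u)\le L_\psi$.
\end{lemma}

\begin{proof}
{\em Step 1.} The first assertion in (i) follows from the two-scale relations. The
relation for $\psi^1$ is given by a nonzero Laurent polynomial. Inverting it as a
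one-sided formal series expresses $\psi^0(2\cdot)$ as a locally finite sum of
multiples of the functions $\psi^1(\cdot-n/2)$. Tensor products and the compact support
of $\Psi^0$ give the second assertion.

{\em Step 2.} We prove (ii). Let $\eta=\Delta^n\eta^0$ with $\eta^0\in C_c^\infty$,
$\int\eta^0\ne0$, $n\ge1$ and $2n>\sigma+1$. Put $\eta_l=2^{ld}\eta(2^l\cdot)$, $l\ge0$. For
$\sigma'\le\sigma+1$, a compactly supported distribution $g$ belongs to $B^{\sigma'}_{u,w}$
if and only if $\{2^{l\sigma'}\|\eta_l*g\|_u\}\in\ell_w$, see \cite[Thm.~2.7]{Ul}.

Let $V$ be the linear span of the integer translates of $\Psi^0$. The seminorms
$\|\eta_l*g|L_u(I)\|$, $l\ge0$, depend only on a fixed finite set of coefficients of
$g\in V$. So there is an $l_0$ such that those with $l\le l_0$ have the same common null
space as all of them. Put
$$
 |g|_n^u=\sum_{l=n}^{n+l_0}\|\eta_l*g|L_u(I)\|^u,\qquad
 e_n^u=\sum_{l=n}^{n+l_0}\|\eta_l*\Psi^0\|_u^u.
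$$
Modulo this null space, every $g\in V$ has a representative with coefficients
$O(|g|_0)$. Hence $|g|_n\le Ce_n|g|_0$ with $C$ independent of $n$. We apply this to
$g=\Psi^0(2^{-m}(\cdot+\nu))\in V$ and sum the $u$-th powers over $\nu\in\Z^d$. This gives
$e_{n+m}\le Ce_ne_m$. By assumption $2^{n\sigma}e_n\to0$, so $C2^{n\sigma}e_n\le1/2$ for some
$n\ge1$. It follows that $2^{m\sigma}e_m\lesssim2^{-m/n}$. Thus
$\Psi^0\in B^{\sigma+1/n}_{u,\infty}$.

{\em Step 3.} Suppose that $\sigma(u)>L=L_\psi$. Then $\Psi^0\in W^L_1(\R)$. Integrating out
$d-1$ variables gives $\psi^0\in W^L_1(\mathbb R)$, and so $\psi^1\in W^L_1(\mathbb R)$. Write
$\psi^1=\Theta^{(L)}$, where $\Theta$ is bounded, has compact support, and $\int\Theta\ne0$.
Orthogonality and integration by parts give
$$
 \int(\psi^1)^{(L)}(x)\,\overline{\Theta(2^jx-n)}\,dx=0,\qquad j\ge1,\ n\in\Z.
$$
So $(\psi^1)^{(L)}$ vanishes at its Lebesgue points. Since $\psi^1$ has compact support,
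$\psi^1=0$, a contradiction. This proves (iii).
\end{proof}

\end{document}
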